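\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The optimal form of Mathieu's inequality for prime $C^*$-algebras and JB$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Timoney, and Blanco, Boumazgour and Ransford, proved that the map $x\mapsto axb+bxa$ on a prime $C^*$-algebra has norm at least $\|a\|\|b\|$. We prove that every map $x\mapsto axb+cxd$ has norm at least the Hilbertian tensor norm $\gamma_2(a\otimes b+c\otimes d)$. For length $\ell$ the same bound holds at matrix level $\ell-1$, and it can fail at level $\ell-2$. This gives the best lower bound for $x\mapsto axb+bxa$ that depends only on the norms $\|\lambda a+\mu b\|$, and it determines all cases of equality in the original inequality. We extend the improved inequality to all prime JB$^*$-triples. In particular, their optimal uniform primeness constant is $1/2$.
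\end{abstract}

\section{Introduction}

All spaces are complex. Let $A$ be a nonzero prime $C^*$-algebra, such as $B(H)$, with multiplier algebra $M(A)$. A tensor $u=\sum a_i\otimes b_i\in M(A)\otimes M(A)$ defines the elementary operator $T_u(x)=\sum a_ixb_i$ on $A$. We write $\|T_u\|_k$ for the norm of its entrywise extension $T_u^{(k)}$ to $M_k(A)$. The Jordan elementary operator is $T_{a,b}(x)=axb+bxa$.

\subsection*{Previous results}

Mathieu \cite{Ma} proved $\|T_{a,b}\|\ge\frac23\|a\|\|b\|$ and asked whether
\begin{equation}\label{eq:M}
\|T_{a,b}\|\ge\|a\|\,\|b\|.
\end{equation}
Magajna and Turn\v sek \cite{MT} proved this for the completely bounded norm. Inequality \eqref{eq:M} itself is the main theorem of Timoney \cite{T1}, and was proved independently by Blanco, Boumazgour and Ransford \cite{BBR}. The constant $1$ cannot be increased. (For $A=M_2$, \cite{T1} also gives a bound by Hilbert--Schmidt norms, which is special to that algebra and is not considered here.) Three further lines of work are relevant.

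\emph{General elementary operators.} The injective tensor norm of $u$ is a lower bound for $\|T_u\|$, but it gives only the constant $2(\sqrt2-1)$ in \eqref{eq:M}; see \cite{MT}. The norm $\|T_u\|_{cb}$ is the Haagerup norm of $u$ \cite[\S5.4]{AM}, and it equals $\|T_u\|_\ell$ when $u$ has rank $\ell$ \cite{T2}. Timoney \cite{T3} gave a variational formula for $\|T_u\|$ and proved $\|T_u\|\ge\ell^{-1/2}\|T_u\|_{cb}$.

\emph{Equality in \eqref{eq:M}.} This was studied by Boumazgour \cite{Bo} and by Zhang and Ji \cite{ZJ}. The latter showed that equality in $M_2$ forces $ab^*=0$ or $b^*a=0$, and that this conclusion fails in general.

\emph{JB$^*$-triples.} In a JB$^*$-triple put $Q_{a,b}(x)=\{a,x,b\}$. The triple is \emph{prime} if $Q_{a,b}=0$ implies $a=0$ or $b=0$. In a $C^*$-algebra, $2Q_{a,b}(x)=T_{a,b}(x^*)$. Following work of Cabrera and Rodr\'iguez \cite{CR} on JB$^*$-algebras, Bunce, Chu, Stach\'o and Zalar \cite{BCSZ} proved $\|Q_{a,b}\|\ge\frac16\|a\|\|b\|$ in every prime JB$^*$-triple. This is the best general constant that I know of. The sharp value $\frac12$ was known for $C^*$-algebras by \eqref{eq:M}, and for some real Jordan algebras \cite{SZ,S1,S2}.

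\subsection*{New results}

For a tuple $\ba=(a_1,\dots,a_\ell)$ put
\[
\|\ba\|_\row=\Big\|\sum a_ia_i^*\Big\|^{1/2},\qquad
\|\ba\|_\col=\Big\|\sum a_i^*a_i\Big\|^{1/2},
\]
\[
\|\ba\|_w=\max_{\sum|\lambda_i|^2=1}\Big\|\sum\lambda_ia_i\Big\|
=\sup_{\|\phi\|\le1}\Big(\sum|\phi(a_i)|^2\Big)^{1/2},
\]
where $\phi$ ranges over linear functionals. Then $\|\ba\|_w\le\min\{\|\ba\|_\row,\|\ba\|_\col\}$.

Call a representation $u=\sum_{i=1}^\ell a_i\otimes b_i$ \emph{minimal} if both tuples are linearly independent, so that $\ell$ is the rank of $u$. Regard $\ba$ as a row and $\bb$ as a column. The minimal representations of $u$ are then exactly the pairs $(\ba S,S^{-1}\bb)$ with $S\in GL_\ell(\C)$. The Hilbertian tensor norm is
\[
\gamma_2(u)=\inf\|\ba\|_w\|\bb\|_w ,
\]
the infimum being over minimal representations. It is the usual norm of factorization through a Hilbert space, and it dominates the injective norm.

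\begin{thm}\label{A}
Let $u\in M(A)\otimes M(A)$ have rank $\ell\ge2$. Then $u$ has a minimal representation with
\[
\|T_u\|_{\ell-1}\ \ge\ m(\ba,\bb):=\min\big\{\|\ba\|_\row\|\bb\|_w,\ \|\ba\|_w\|\bb\|_\col\big\}.
\]
Hence $\|T_u\|_{\ell-1}\ge\gamma_2(u)$. In particular, $\|T_u\|\ge\gamma_2(u)$ for every $u$ of rank two.

For each $\ell\ge3$ there is $u\in M_\ell\otimes M_\ell$ of rank $\ell$ with $\|T_u\|_{\ell-2}<\gamma_2(u)$.
\end{thm}

For vectors $a,b$ in any normed space, define $g(a,b)=\inf_{r>0}g_r(a,b)$, where
\[
g_r(a,b)=\max_{|\lambda|^2+|\mu|^2=1}\|\lambda r^{1/2}a+\mu r^{-1/2}b\|^2
=\sup_{\|\phi\|\le1}\big(r|\phi(a)|^2+r^{-1}|\phi(b)|^2\big).
\]

\begin{thm}\label{B}
For all $a,b\in M(A)$,
\[
\|T_{a,b}\|\ \ge\ g(a,b)\ \ge\ \max_{|\lambda|^2+|\mu|^2=1}\big\|\,\lambda\|b\|a+\mu\|a\|b\,\big\|\ \ge\ \|a\|\|b\|.
\]
\end{thm}

\begin{thm}\label{C}
Let $a,b\in M(A)$ with $\|a\|=\|b\|=1$. Then $\|T_{a,b}\|=1$ if and only if one of the following holds:
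\begin{enumerate}
\item[(i)] $aa^*+bb^*\le1$ and $a^*a+b^*b\le1$;
\item[(ii)] $a^*b=0$, and $a^*a=b^*b$ is a minimal projection;
\item[(iii)] $ab^*=0$, and $aa^*=bb^*$ is a minimal projection.
\end{enumerate}
Here a projection $p$ is minimal if $pM(A)p=\C p$. In $B(H)$ this means rank one.
\end{thm}

\begin{thm}\label{D}
For all $a,b$ in a prime JB$^*$-triple,
\[
2\|Q_{a,b}\|\ge g(a,b)\ge\|a\|\|b\|.
\]
The largest $K$ such that $\|Q_{a,b}\|\ge K\|a\|\|b\|$ in every prime JB$^*$-triple is $K=\frac12$.
\end{thm}

\paragraph{Optimality.} The bounds $\gamma_2(u)$ and $g(a,b)$ are the largest possible ones that depend only on the norms of linear combinations of the coefficients. To see this, embed $M(A)$ linearly and isometrically into the diagonal operators on some $\ell_2(\Gamma)$. This preserves $\gamma_2$ and $g$. For diagonal tuples the row, column and $w$ norms coincide, so the standard estimate
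\begin{equation}\label{eq:H}
\|T_u\|_k\le\|\ba\|_\row\|\bb\|_\col
\end{equation}
shows that the bounds become equalities for the embedded coefficients.

For example, suppose $\|\lambda a+\mu b\|=\max\{|\lambda-t\mu|,|t\lambda+\mu|\}$ with $t=\sqrt2-1$. The injective norm gives $\|T_{a,b}\|\ge2t\approx0.83$, and \eqref{eq:M} gives $1$. Theorem~\ref{B} gives the optimal bound $1+t^2\approx1.17$.

\paragraph{Conventions.} Inner products are linear in the first variable, and $\eta\xi^*$ is the operator $\zeta\mapsto\ip{\zeta}{\xi}\eta$. Operators on $H$ act diagonally on $H^k$. A \emph{density} is a positive operator of trace one.

\section{Proof of Theorem \ref{A}}

\subsection{Finite dimensions}

Let $A=B(H)$ with $\dim H<\infty$, and write $T=T_u$. The use of Gram matrices and the optimality condition in Step 1 come from Timoney \cite{T2}; we include proofs. The new point is to combine a joint rank count (Step 2) with a continuity argument (Step 3).

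Given a representation $(\ba,\bb)$ of $u$, define linear maps $\Phi,\Psi\colon B(H)\to M_\ell$ by
\[
\Phi(X)_{ij}=\tr(a_i^*Xa_j),\qquad \Psi(Y)_{ij}=\tr(b_iYb_j^*).
\]
Then $\Phi(\eta\eta^*)=(\ip{a_i^*\eta}{a_j^*\eta})$ and $\Psi(\xi\xi^*)=(\ip{b_i\xi}{b_j\xi})$ are Gram matrices. Thus both maps are positive, and
\begin{equation}\label{eq:w}
\|\bb\|_w^2=\max_{\|\xi\|=1}\|\Psi(\xi\xi^*)\|.
\end{equation}

\begin{lem}\label{test}
Let $\rho,\sigma$ be densities of rank at most $k$, and let $t>0$. If $t\Phi(\rho)\le\Psi(\sigma)$, then $\|T\|_k\ge\sqrt t\,\tr\Phi(\rho)$.
\end{lem}

\begin{proof}
Write $\rho=\sum_{n=1}^k\eta_n\eta_n^*$ and $\sigma=\sum_{n=1}^k\xi_n\xi_n^*$. Then $\eta=(\eta_n)$ and $\xi=(\xi_n)$ are unit vectors in $H^k$, and $\Phi(\rho)$ and $\Psi(\sigma)$ are the Gram matrices of $(a_i^*\eta)$ and $(b_i\xi)$. By hypothesis, the assignment $b_i\xi\mapsto\sqrt t\,a_i^*\eta$ extends to a contraction $x$ on $H^k$. Now
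\[
\ip{T^{(k)}(x)\xi}{\eta}=\sum_i\ip{xb_i\xi}{a_i^*\eta}=\sqrt t\,\tr\Phi(\rho).\qedhere
\]
\end{proof}

Fix a minimal representation. By linear independence there is $\delta>0$ such that
\begin{equation}\label{eq:coer}
\|\ba S\|_w\ge\delta\|S\|,\qquad\|S^{-1}\bb\|_w\ge\delta\|S^{-1}\|\qquad(S\in GL_\ell).
\end{equation}
The product $\|\ba S\|_\row\|S^{-1}\bb\|_\col$ is unchanged by scaling $S$, so by \eqref{eq:coer} it attains its minimum. Replace $(\ba,\bb)$ by a minimizer. After multiplying $\ba$ and $\bb$, and hence $u$, by positive scalars, we may assume
\[
\|\ba\|_\row=\|\bb\|_\col=1 .
\]
We show that $\|T\|_{\ell-1}\ge\min\{\|\bb\|_w,\|\ba\|_w\}$, which is $m(\ba,\bb)$.

Let $H_a$ and $H_b$ be the eigenspaces of $\sum a_ia_i^*$ and $\sum b_i^*b_i$ for the eigenvalue $1$. The map $\Phi$ preserves the trace of operators supported on $H_a$, and $\Psi$ does so on $H_b$.

\medskip\noindent\textbf{Step 1.} \emph{There are densities $\rho$ supported on $H_a$ and $\sigma$ supported on $H_b$ with $\Phi(\rho)=\Psi(\sigma)$.}

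Otherwise the two sets of possible values are disjoint compact convex sets of Hermitian matrices of trace one. Separate them by a Hermitian matrix $K$. After subtracting a multiple of the identity from $K$,
\[
\tr K\Phi(\eta\eta^*)<0<\tr K\Psi(\xi\xi^*)
\]
for all unit vectors $\eta\in H_a$ and $\xi\in H_b$. Put $S=e^{\varepsilon K/2}$ and $D_\varepsilon=\sum_j(\ba S)_j(\ba S)_j^*$. Then
\[
\ip{D_\varepsilon\eta}{\eta}=\tr\big(e^{\varepsilon K}\Phi(\eta\eta^*)\big).
\]
So the derivative of $D_\varepsilon$ at $0$, compressed to the top eigenspace $H_a$ of $D_0$, is negative definite. By first-order perturbation of the largest eigenvalue, $\|\ba S\|_\row<1$ for small $\varepsilon>0$. The same argument with $\tr(e^{-\varepsilon K}\Psi(\xi\xi^*))$ gives $\|S^{-1}\bb\|_\col<1$. This contradicts minimality.

\medskip\noindent\textbf{Step 2: counting ranks.}
Choose $(\rho,\sigma)$ as in Step 1, with ranks $n_1,n_2$, so that $n_1+n_2$ is as small as possible. Consider the real-linear map
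\[
(X,Y)\mapsto\Phi(X)-\Psi(Y)
\]
on pairs of Hermitian operators supported on the ranges of $\rho$ and $\sigma$ respectively.

Its kernel is $\mathbb R(\rho,\sigma)$. Indeed, a larger kernel would contain some $(X,Y)\ne0$ with $\tr X=0$, and then also $\tr Y=0$. There would be a largest $t>0$ for which $\rho+tX$ and $\sigma+tY$ are both positive. These would be densities as in Step 1 with a smaller sum of ranks.

Counting dimensions gives
\[
n_1^2+n_2^2\le\ell^2+1 .
\]
If $n_1,n_2\le\ell-1$, Lemma~\ref{test} gives $\|T\|_{\ell-1}\ge1$, and we are done. Otherwise $(n_1,n_2)$ is $(\ell,1)$ or $(1,\ell)$. Passing to the map $x\mapsto T(x^*)^*$ preserves all the norms $\|T\|_k$, replaces $(\ba,\bb)$ by $((b_i^*),(a_i^*))$, and interchanges $\Phi$ and $\Psi$. It therefore suffices to prove the following.

\medskip\noindent\textbf{Step 3.} \emph{If $(n_1,n_2)=(\ell,1)$, then $\|T\|_{\ell-1}\ge\|\bb\|_w$.}

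Let $L$ be the range of $\rho$, and let $\Phi_L$ be the restriction of $\Phi$ to the Hermitian operators supported on $L$. By Step 2, $\Phi_L$ is injective. Since $\dim L=\ell$, it is a trace-preserving linear bijection onto the Hermitian $\ell\times\ell$ matrices. It is positive and open, so it maps operators that are positive definite on $L$ to positive definite matrices.

Write $\sigma=\xi_0\xi_0^*$ and $\beta=\|\bb\|_w^2>0$. We construct a continuous path of positive matrices $G_\tau$, $0\le\tau\le1$, such that:
\begin{enumerate}
\item[(a)] $G_0=\Psi(\sigma)=\Phi(\rho)$, and $G_1$ has rank one;
\item[(b)] $\tr G_\tau\ge\beta$ for all $\tau$;
\item[(c)] for each $\tau$ there is a unit vector $\xi$ with $G_\tau\le\Psi(\xi\xi^*)$.
\end{enumerate}
By \eqref{eq:w} there are unit vectors $\xi_1\in H$ and $v\in\C^\ell$ with $\beta vv^*\le\Psi(\xi_1\xi_1^*)$. Change the phase of $\xi_1$ so that $\ip{\xi_1}{\xi_0}\ge0$. If $\xi_1\ne\xi_0$, join $\xi_0$ to $\xi_1$ by an arc
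\[
\xi(\theta)=\cos\theta\,\xi_0+\sin\theta\,\zeta,\qquad0\le\theta\le\theta_1\le\pi/2,
\]
where $\zeta\perp\xi_0$ is a unit vector. Since $\xi_0$ is a top eigenvector of $\sum b_i^*b_i$, the function
\[
\tr\Psi(\xi(\theta)\xi(\theta)^*)=\cos^2\theta+\sin^2\theta\,\tr\Psi(\zeta\zeta^*)
\]
is nonincreasing. Its final value is at least $\beta$. Let $G_\tau$ first follow $\Psi(\xi(\theta)\xi(\theta)^*)$, and then the segment from $\Psi(\xi_1\xi_1^*)$ to $\beta vv^*$. This path satisfies (a)--(c).

Put $X_\tau=\Phi_L^{-1}(G_\tau)$. Then $X_0=\rho$ is positive definite on $L$. The operator $X_1$ is not, because $G_1$ has rank $1<\ell$. Hence for some $\tau$ the operator $X_\tau$ is positive and has rank at most $\ell-1$. Its trace is $t=\tr G_\tau\ge\beta$. By (c), Lemma~\ref{test} applies to the densities $X_\tau/t$ and $\xi\xi^*$. It gives $\|T\|_{\ell-1}\ge\sqrt t\ge\|\bb\|_w$, which completes the finite-dimensional case.

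\subsection{Arbitrary Hilbert spaces}

Let $A=B(H)$ and fix a minimal representation $(\ba,\bb)$. For a finite-rank projection $p$, write $\ba^p=(pa_ip)$ and $\bb^p=(pb_ip)$. The three norms of these tuples increase with $p$ to those of the uncompressed tuples.

Choose $p_0$ so that $\ba^{p_0}$ and $\bb^{p_0}$ are linearly independent. Then \eqref{eq:coer} holds for $(\ba^p,\bb^p)$ with one $\delta$ for all $p\ge p_0$. The associated operator on $B(pH)$ is $x\mapsto pT_u(x)p$. So the finite-dimensional case gives $S_p\in GL_\ell$ with $\|S_p\|=1$ and
\[
\delta^2\|S_p^{-1}\|\le m(\ba^pS_p,S_p^{-1}\bb^p)\le\|T_u\|_{\ell-1}.
\]
A subnet of $(S_p)$ therefore converges to an invertible matrix $S$. For fixed $q$ and large $p$, monotonicity gives $m(\ba^qS_p,S_p^{-1}\bb^q)\le\|T_u\|_{\ell-1}$. Taking the limit in $p$ and then in $q$ gives $m(\ba S,S^{-1}\bb)\le\|T_u\|_{\ell-1}$.

\subsection{Prime $C^*$-algebras}

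The general case follows from that of $B(H)$ by the next lemma. Its norm-attainment clause will be used for Theorem~\ref{C}.

\begin{lem}\label{rep}
There is a faithful unital $*$-representation $\pi\colon M(A)\to B(H)$ such that every $\pi(c)$ attains its norm, and $\|T_{(\pi\otimes\pi)u}\|_k\le\|T_u\|_k$ for all $u$ and $k$. Here $T_{(\pi\otimes\pi)u}$ acts on all of $B(H)$.
\end{lem}

\begin{proof}
Extend each irreducible representation $\theta$ of $A$ to $M(A)$. For $c\in M(A)$ the function
\[
\theta\mapsto\|\theta(c)\|=\sup\{\|\theta(cx)\|:x\in A,\ \|x\|\le1\}
\]
is lower semicontinuous on the spectrum of $A$, with supremum $\|c\|$. Since $A$ is prime, any finitely many nonempty open subsets of the spectrum intersect. So for each $i=(F,\varepsilon)$, with $F\subset M(A)$ finite and $\varepsilon>0$, there is an irreducible $\theta_i$ on a space $H_i$ with $\|\theta_i(c)\|>\|c\|-\varepsilon$ for all $c\in F$.

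Take an ultrafilter containing the tails of this directed set. Let $H$ and $\pi$ be the ultraproducts of the $H_i$ and the $\theta_i$. Almost norming unit vectors for the $\theta_i(c)$ define a unit vector $\xi$ with $\|\pi(c)\xi\|=\|c\|$. This gives faithfulness and norm attainment.

By Kaplansky's density theorem, the required inequality holds for each $\theta_i$. Let $x$ be a contraction on $H^k$ and let $\xi,\eta\in H^k$ be unit vectors. The number $\sum_j\ip{x\pi(b_j)\xi}{\pi(a_j)^*\eta}$ is unchanged when $x$ is compressed to the span of the vectors $\pi(b_j)\xi$ and $\pi(a_j)^*\eta$. By Gram--Schmidt, an orthonormal basis of this span lifts to orthonormal systems in $H_i^k$ for almost all $i$. Using the same matrix on these systems lifts the compression of $x$ to contractions $x_i$. The number above is thus a limit of numbers of modulus at most $\|T_u\|_k$.
\end{proof}

\subsection{The level $\ell-1$ cannot be lowered}

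Let $\ell\ge3$ and $\omega=e^{2\pi i/\ell}$. In $M_\ell$ put
\[
a_j=e_{j1}\ \ (j<\ell),\qquad a_\ell=e_{\ell2},\qquad
b_j=\ell^{-1/2}\operatorname{diag}(\omega^{j},\omega^{2j},\dots,\omega^{\ell j}),
\]
and let $u=\sum_{j=1}^\ell a_j\otimes b_j$. Suitable matrix entries, applied to $\ba$, give the standard orthonormal basis of $\C^\ell$. The diagonal entries, applied to $\bb$, give the orthonormal Fourier basis. Averaging over these functionals shows that, for all $S\in GL_\ell$,
\[
\|\ba S\|_w\|S^{-1}\bb\|_w\ge\ell^{-1}\|S\|_2\|S^{-1}\|_2\ge1,
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Also $\sum a_ja_j^*=\sum b_j^*b_j=1$. Hence $\gamma_2(u)=1$ and $\|T_u\|_k\le1$ for all $k$.

Suppose $\|T_u\|_k=1$. By compactness, $\sum_j\ip{xb_j\xi}{a_j^*\eta}=1$ for some contraction $x$ and unit vectors $\xi,\eta\in(\C^\ell)^k$. Equality in Cauchy--Schwarz gives $xb_j\xi=a_j^*\eta$ and $x^*a_j^*\eta=b_j\xi$. So $(b_j\xi)$ and $(a_j^*\eta)$ have the same Gram matrix $G$.

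The first description shows that $G$ is circulant with diagonal entries $1/\ell$. The second shows that $G_{j\ell}=0$ for $j<\ell$. Thus $G=I/\ell$, and the vectors $a_j^*\eta$ with $j<\ell$ are linearly independent. They lie in the $k$-dimensional space $(\C e_1)^k$, so $k\ge\ell-1$. This completes the proof of Theorem~\ref{A}. \qed

\section{Proof of Theorem \ref{B}}

We may assume $a,b\ne0$. All four quantities are positively homogeneous in $a$ and in $b$, so let $\|a\|=\|b\|=1$.

The last two inequalities hold in every normed space. The last is clear. For the middle one, note that $g_r(a,b)\ge\max\{r,r^{-1}\}$. Hence, for $\|\phi\|\le1$ and all $r>0$,
\[
|\phi(a)|^2+|\phi(b)|^2\le\max\{r,r^{-1}\}\,g_r(a,b)\le g_r(a,b)^2 .
\]
Thus $\|(a,b)\|_w\le g(a,b)$.

We turn to the first inequality. If $a$ and $b$ are proportional, then $g(a,b)=2$, and $\|T_{a,b}\|=2$ by Lemma~\ref{rep} and a rank-one test operator. Otherwise $u=a\otimes b+b\otimes a$ has rank two, and we compute $\gamma_2(u)$. (Compare the Haagerup norm computations in \cite{MT} and \cite{T1}.) Up to reciprocal scaling of the two tuples, every minimal representation $(\bc,\bd)$ of $u$ has the form
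\[
\bc=(\alpha a+\gamma b,\ \beta a+\delta b),\qquad
\bd=(\delta b-\beta a,\ \alpha a-\gamma b),\qquad
S=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in SL_2(\C).
\]
Write $SS^*=\begin{pmatrix}p&\kappa\\ \bar\kappa&q\end{pmatrix}$, so that $pq-|\kappa|^2=1$, and put $r=\sqrt{p/q}$.

For $\|\phi\|\le1$ let $y=\phi(a)$, $z=\phi(b)$ and $N=p|y|^2+q|z|^2$. Then
\[
\sum|\phi(c_i)|^2=N+2\operatorname{Re}(\kappa y\bar z),\qquad
\sum|\phi(d_i)|^2=N-2\operatorname{Re}(\kappa y\bar z).
\]
Since $4pq|yz|^2\le N^2$, we obtain
\begin{equation}\label{eq:key}
\|\bc\|_w^2\|\bd\|_w^2\ \ge\ N^2-4|\kappa yz|^2\ \ge\ \frac{N^2}{pq}\ =\ \big(r|y|^2+r^{-1}|z|^2\big)^2 .
\end{equation}
So $\|\bc\|_w\|\bd\|_w\ge g_r(a,b)$, with equality when $S$ is diagonal. Therefore
\[
\gamma_2(a\otimes b+b\otimes a)=g(a,b),
\]
and Theorem~\ref{A} finishes the proof. \qed

\section{Proof of Theorem \ref{C}}

Replacing $(a,b)$ by $(a^*,b^*)$ preserves $\|T_{a,b}\|$ and condition (i), and interchanges (ii) and (iii). By Theorem~\ref{B} we always have $\|T_{a,b}\|\ge1$.

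\paragraph{Sufficiency.} Under (i), apply \eqref{eq:H}. Under (ii), let $p=a^*a=b^*b$. Then $a=ap$, $b=bp$, and $aa^*+bb^*$ is a projection. For $x\in A$ write $pxb=\lambda p$ and $pxa=\mu p$. Then $T_{a,b}(x)=\lambda a+\mu b$, and
\[
\|T_{a,b}(x)\|^2=|\lambda|^2+|\mu|^2=\|px(aa^*+bb^*)x^*p\|\le\|x\|^2 .
\]

\paragraph{Necessity.} Suppose $\|T_{a,b}\|=1$. Then $a$ and $b$ are linearly independent, and Theorem~\ref{A} gives a representation $(\bc,\bd)$ as in the previous section with
\[
\|\bc\|_w\|\bd\|_w\le m(\bc,\bd)\le1 .
\]
By \eqref{eq:key}, $g_r(a,b)\le1$. Hence $r=1$, so $p=q$, and a norming functional for $a$ has $(y,z)=(1,0)$. For this functional, the first inequality in \eqref{eq:key} gives $p\le1$. Since $p^2=1+|\kappa|^2$, the matrix $S$ is unitary.

The three tuple norms are invariant under unitary scalar matrices, and $\|(a,b)\|_w\ge1$. So $m(\bc,\bd)\le1$ implies $aa^*+bb^*\le1$ or $a^*a+b^*b\le1$. By symmetry, assume
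\begin{equation}\label{eq:row}
aa^*+bb^*\le1 .
\end{equation}

Identify $a,b$ with their images under the representation of Lemma~\ref{rep}. For $x\in B(H)$ we have $\ip{T_{a,b}(x)\xi}{\eta}=\tr(xM(\xi,\eta))$, where
\[
M(\xi,\eta)=(b\xi)(a^*\eta)^*+(a\xi)(b^*\eta)^* .
\]
So the trace norm satisfies
\begin{equation}\label{eq:tr}
\|M(\xi,\eta)\|_1\le\|\xi\|\|\eta\| .
\end{equation}

Choose unit vectors $\xi_1,\xi_2$ such that $\eta_1=a\xi_1$ and $\eta_2=b\xi_2$ are unit vectors and $s=\ip{\xi_1}{\xi_2}\in[0,1]$. Then $a^*\eta_1=\xi_1$ and $b^*\eta_2=\xi_2$. By \eqref{eq:row}, $b^*\eta_1=a^*\eta_2=0$, and hence $\eta_1\perp\eta_2$. Let $P$ be the projection onto $\{\eta_1,\eta_2\}^\perp$, and put $a_0=Pa$ and $b_0=Pb$. Then
\[
a=\eta_1\xi_1^*+a_0,\qquad b=\eta_2\xi_2^*+b_0,\qquad a_0\xi_1=b_0\xi_2=0 .
\]
The operator
\[
(1-P)M(\xi_1+\xi_2,\eta_1+\eta_2)=(1+s)(\eta_2\xi_1^*+\eta_1\xi_2^*)
\]
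has trace norm $(1+s)(\sqrt{1+s}+\sqrt{1-s})$. By \eqref{eq:tr} this is at most $2\sqrt{1+s}$. Thus $s+\sqrt{1-s^2}\le1$, which forces $s=0$ or $s=1$.

\emph{Case $s=0$.} Let $\zeta\perp\xi_1,\xi_2$, and let $\xi=\xi_1+\xi_2+t\zeta$ with $t$ real. Then
\[
M(\xi,\eta_1+\eta_2)=(\eta_2+b_0\xi)\xi_1^*+(\eta_1+a_0\xi)\xi_2^* .
\]
If $G$ is the Gram matrix of $(b_0\xi,a_0\xi)$, then \eqref{eq:tr} reads
\[
\tr\big((I+G)^{1/2}\big)\le\big(4+2t^2\|\zeta\|^2\big)^{1/2}.
\]
At $t=0$ this gives $G=0$. So $a_0$ and $b_0$ vanish on $\xi_1+\xi_2$, and therefore on both $\xi_1$ and $\xi_2$. Comparing the coefficients of $t^2$ now gives $\|a_0\zeta\|^2+\|b_0\zeta\|^2\le\|\zeta\|^2$. Hence
\[
a^*a+b^*b=\xi_1\xi_1^*+\xi_2\xi_2^*+a_0^*a_0+b_0^*b_0\le1,
\]
and (i) holds.

\emph{Case $s=1$.} Write $\xi=\xi_1=\xi_2$. Suppose $b_0\ne0$, and choose a unit vector $\zeta\in PH$ with $b_0^*\zeta\ne0$. Both $a_0^*\zeta$ and $b_0^*\zeta$ are orthogonal to $\xi$, and
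\[
M(\xi,\eta_1+t\zeta)=\eta_2(\xi+ta_0^*\zeta)^*+t\,\eta_1(b_0^*\zeta)^* .
\]
Test this operator on the orthonormal pairs $(\xi,\,b_0^*\zeta/\|b_0^*\zeta\|)$ and $(\eta_2,\eta_1)$. By \eqref{eq:tr},
\[
1+t\|b_0^*\zeta\|\le\sqrt{1+t^2}\qquad(t>0),
\]
which is false for small $t$. So $b_0=0$, and likewise $a_0=0$. Thus $a^*b=0$ and $a^*a=b^*b=\xi\xi^*$. Since the representation is faithful, (ii) holds in $M(A)$. \qed

\section{Proof of Theorem \ref{D}}

We reduce first to Cartan factors and then to spin factors. The second reduction works because $g(a,b)$ is almost determined by two functionals. The geometry of pairs of minimal tripotents used for it goes back to Friedman and Russo \cite{FR1}.

\subsection{Standard facts}

A general reference is \cite{Chu}. Write $Q(x)=Q_{x,x}$ and
\[
B(x,y)z=z-2\{x,y,z\}+Q(x)Q(y)z .
\]
We use the odd continuous functional calculus, the fact that triple isomorphisms are isometric, and the following results.

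\begin{enumerate}
\item[(F1)] (\cite{FR1,Lo}) A tripotent $e=\{e,e,e\}$ splits a JB$^*$-triple $V$ into the Peirce spaces $V_j=V_j(e)=\{x:\{e,e,x\}=\frac j2x\}$, $j=0,1,2$. The corresponding projections $P_j(e)$ are contractive, with $P_2(e)=Q(e)^2$ and $P_0(e)=B(e,e)$. One has $\{V_i,V_j,V_k\}\subset V_{i-j+k}$, where $V_n=0$ for other indices, and $\{V_2,V_0,V\}=\{V_0,V_2,V\}=0$. Also $Q(B(x,y)z)=B(x,y)Q(z)B(y,x)$.

\item[(F2)] (\cite{BT,FR2}) The bidual $V^{**}$ is a JB$^*$-triple whose product is separately weak$^*$ continuous. There are Cartan factors $C_\alpha$, which are weak$^*$ closed $\ell_\infty$-summands of $V^{**}$, such that the induced homomorphisms $\pi_\alpha\colon V\to C_\alpha$ separate points.

\item[(F3)] (\cite{DF,FR1}) A Cartan factor $C$ has no weak$^*$ closed ideals other than $0$ and $C$. A tripotent $e\ne0$ is \emph{minimal} if $C_2(e)=\C e$. In that case $P_2(e)x=\phi_e(x)e$ defines a functional $\phi_e$ of norm one. For every $x\in C$ we have $\|x\|=\sup_e|\phi_e(x)|$, the supremum being over minimal tripotents. If $C_0(e)=0$ for a minimal $e$, then $C$ is a Hilbert space $B(\C,K)$. If $e,e'$ are minimal and $e'\in C_0(e)$, then $C_2(e+e')$ is a spin factor. (For types I--VI its dimension is $4$, $6$, $3$, $\dim C$, $8$, $10$ respectively.)

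\item[(F4)] (\cite{Chu,DF}) A spin factor is, up to an equivalent norm, a Hilbert space of dimension at least $3$ with a conjugation and with the product
\[
\{a,x,b\}=\ip{a}{x}b+\ip{b}{x}a-\ip{a}{\bar b}\bar x .
\]
In dimension $4$ it is isomorphic to $M_2$. In dimension $3$ it is isomorphic to the subtriple of symmetric $2\times2$ matrices.
\end{enumerate}

We also need the known fact that a closed subspace $J$ with $\{V,V,J\}\subset J$ is an ideal. Indeed, $J$ is a subtriple, so each of its elements is $\{t,t,t\}$ for some $t\in J$. The Jordan identity then gives
\[
\{x,\{t,t,t\},y\}=\{\{t,t,x\},t,y\}+\{x,t,\{t,t,y\}\}-\{t,t,\{x,t,y\}\}\in J .
\]

\subsection{Three lemmas}

\begin{lem}\label{plane}
Let $\Sigma\subset[0,\infty)^2$ be nonempty and bounded. Then $\inf_{r>0}\sup_{(y,z)\in\Sigma}(ry+z/r)$ equals the supremum of $2\sqrt{yz}$ over all segments, possibly degenerate, with endpoints in $\Sigma$.
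\end{lem}

\begin{proof}
The inequality $\ge$ follows from the arithmetic--geometric mean inequality. For the converse we may assume that $\Sigma$ is compact. Let $(y_0,z_0)$ maximize $yz$ on its convex hull. If $y_0z_0=0$, the hull lies in one coordinate axis and both sides vanish.

Otherwise $(y_0,z_0)$ is a boundary point of the hull, so it lies on a segment with endpoints in $\Sigma$. Maximality gives $z_0y+y_0z\le2y_0z_0$ on the hull. For $r=\sqrt{z_0/y_0}$ this says $ry+z/r\le2\sqrt{y_0z_0}$.
\end{proof}

\begin{lem}\label{spin}
In a spin factor, and in $B(\C,K)$, one has $2\|Q_{a,b}\|\ge g(a,b)$.
\end{lem}

\begin{proof}
Identify $B(\C,K)$ with $B(K)p$ for a rank-one projection $p$. For $a,b\in B(K)p$ and $x\in B(K)$ we have $T_{a,b}(x)=2\{a,x^*p,b\}$, so Theorem~\ref{B} applies.

In a spin factor of dimension at least $4$, the vectors $a,b,\bar a,\bar b$ lie in a conjugation-invariant subspace of dimension $4$. This is a subtriple isomorphic to $M_2$, so Theorem~\ref{B} applies again.

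Finally, let $a,b$ be symmetric $2\times2$ matrices. For any $v,w\in\C^2$ there is a symmetric unitary $x$ with $|v^txw|=\|v\|\|w\|$. To see this, take $v,w$ to be unit vectors with $\ip{v}{w}$ real. Choose a unitary $U$ such that $Uv$ and $Uw$ are real, and a real reflection $R$ exchanging them. Then $x=U^tRU$ works.

For a unit vector $\xi$ and a symmetric matrix $x$,
\[
\xi^t(axb+bxa)\xi=2(a\xi)^tx(b\xi).
\]
Hence, on the symmetric matrices,
\[
2\|Q_{a,b}\|\ \ge\ \sup_{\|\xi\|=1}2\|a\xi\|\|b\xi\|\ =\ \inf_{r>0}\|ra^*a+r^{-1}b^*b\|\ \ge\ g(a,b).
\]
The equality is Lemma~\ref{plane} for the set of pairs $(\|a\xi\|^2,\|b\xi\|^2)$, which is convex by the Toeplitz--Hausdorff theorem. The last step uses $\|\cdot\|_\col\ge\|\cdot\|_w$.
\end{proof}

\begin{lem}\label{pair}
Let $e$ be a minimal tripotent in a Cartan factor $C$, with $C_0(e)\ne0$.
\begin{enumerate}
\item[(a)] The minimal tripotents $f$ with $P_0(e)f\ne0$ are norm dense in the set of all minimal tripotents.
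\item[(b)] For each such $f$ there is a minimal tripotent $e'\in C_0(e)$ with $f\in C_2(e+e')$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\mathcal R=\{z:Q(z)C\subset\C z\}$ consists of the nonnegative multiples of minimal tripotents. By (F1) it is invariant under every $B(x,y)$.

(a) Let $f$ be minimal. Let $J$ be the weak$^*$ closed span of all the elements
\[
B(x_1,y_1)\cdots B(x_n,y_n)f,\qquad n\ge0 .
\]
Since $B(-x,y)z-B(x,y)z=4\{x,y,z\}$, we have $\{C,C,J\}\subset J$. So $J$ is a nonzero weak$^*$ closed ideal, and $J=C$. The projection $P_0(e)$ is nonzero and weak$^*$ continuous, so it does not annihilate all the displayed elements. Choose one that it does not annihilate, and put
\[
f(t)=B(tx_1,y_1)\cdots B(tx_n,y_n)f\in\mathcal R\qquad(t\in\mathbb R).
\]
Then $P_0(e)f(t)$ is a nonzero polynomial in $t$, so it is nonzero for all small $t\ne0$. As $t\to0$, the minimal tripotents $f(t)/\|f(t)\|$ tend to $f$.

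(b) Write $f_j=P_j(e)f$. Since $f_0=B(e,e)f\in\mathcal R$, we have $f_0=\delta e'$ with $\delta>0$ and $e'\in C_0(e)$ minimal. By (F1),
\[
\{f,e',f\}=\{f_1,e',f_1\}+2\delta\{e',e',f_1\}+\delta f_0 ,
\]
and the three terms lie in $C_2(e)$, $C_1(e)$ and $C_0(e)$ respectively. The left side is a multiple of $f$, and the last term shows that it is $\delta f$. Hence $\{e',e',f_1\}=\frac12f_1$.

For the tripotent $v=e+e'$ we have $\{v,v,x\}=\{e,e,x\}+\{e',e',x\}$. This map fixes $f_1$. It also fixes $f_2\in\C e$ and $f_0\in\C e'$. So $f\in C_2(v)$.
\end{proof}

\subsection{Cartan factors}

Let $a,b$ belong to a Cartan factor $C$. By Lemma~\ref{spin} we may assume that $C$ is not a Hilbert space. For a minimal tripotent $e$ put $s(e)=(|\phi_e(a)|^2,|\phi_e(b)|^2)$. This depends continuously on $e$, because $|\phi_e(x)|=\|Q(e)^2x\|$. By (F3),
\[
g_r(a,b)=\sup_e\big(r|\phi_e(a)|^2+r^{-1}|\phi_e(b)|^2\big).
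\]

Let $\varepsilon>0$. By Lemma~\ref{plane} there are minimal tripotents $e,f$ and a point $(y,z)$ on the segment $[s(e),s(f)]$ with $2\sqrt{yz}>g(a,b)-\varepsilon$. By Lemma~\ref{pair} and (F3), after a small perturbation of $f$ we may assume that $e$ and $f$ lie in a spin factor $W=C_2(v)$, where $v=e+e'$.

Put $P=P_2(v)$. The Peirce rules for $v$ give
\[
P\{a,x,b\}=\{Pa,x,Pb\}\quad(x\in W),\qquad Q(e)=Q(e)P,\qquad Q(f)=Q(f)P .
\]
The first identity shows that the norm of $Q_{Pa,Pb}$ on $W$ is at most $\|Q_{a,b}\|$. The other two give $\phi_e=\phi_eP$ and $\phi_f=\phi_fP$, so $g(Pa,Pb)\ge2\sqrt{yz}$. By Lemma~\ref{spin},
\[
2\|Q_{a,b}\|\ge g(Pa,Pb)>g(a,b)-\varepsilon .
\]
Thus $2\|Q_{a,b}\|\ge g(a,b)$ in every Cartan factor.

\subsection{Prime JB$^*$-triples}

Let $V$ be prime. Any two nonzero closed ideals $I,J$ have nonzero intersection, because $\{I,V,J\}\subset I\cap J$. The same therefore holds for any finite number of them.

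Let $a,b\in V$ be nonzero, let $E$ be their span, and let $0<\varepsilon<\frac12$. Choose an $\varepsilon$-net $x_1,\dots,x_n$ in the unit sphere of $E$. With $\pi_\alpha$ as in (F2), put
\[
I_j=\bigcap\{\ker\pi_\alpha:\|\pi_\alpha x_j\|\le1-\varepsilon\},
\]
where an empty intersection means $V$. Let $h$ be an odd continuous real function that vanishes on $[0,1-\varepsilon]$ and has $h(1)=1$. Then $0\ne h(x_j)\in I_j$. So $\bigcap_jI_j\ne0$, and some $\pi=\pi_\alpha$ does not vanish on this intersection.

It follows that $\|\pi x_j\|>1-\varepsilon$ for all $j$. Hence $\|\pi x\|\ge(1-2\varepsilon)\|x\|$ on $E$, and
\[
g(\pi a,\pi b)\ge(1-2\varepsilon)^2g(a,b).
\]
By Goldstine's theorem, $\pi$ maps the unit ball of $V$ onto a weak$^*$ dense subset of the unit ball of $C_\alpha$. By separate weak$^*$ continuity, the norm of $Q_{\pi a,\pi b}$ on $C_\alpha$ is at most $\|Q_{a,b}\|$. The Cartan factor case now gives
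\[
2\|Q_{a,b}\|\ge(1-2\varepsilon)^2g(a,b).
\]
Letting $\varepsilon\to0$ proves the first inequality of Theorem~\ref{D}. The second was proved for all normed spaces in Section 3.

Finally, $a=e_{11}$ and $b=e_{22}$ in $M_2$ have $\|Q_{a,b}\|=\frac12$, so the constant is optimal. \qed

\end{document}
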